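\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddc}{\mathrm{dd}^{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Sharp convergence of the inverse Monge--Amp\`ere flow]{Sharp convergence of the inverse Monge--Amp\`ere flow on klt Fano varieties}
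\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a K\"ahler--Einstein klt $\mathbb Q$-Fano variety, we show that the inverse Monge--Amp\`ere flow converges uniformly, and smoothly on the regular locus, from every bounded initial potential. The convergence is exponential, and we find the optimal exponent. The same holds for Mabuchi solitons, after pulling back by the flow of the soliton vector field, with no symmetry assumption on the initial potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this paper $X$ is a klt $\mathbb Q$-Fano variety of dimension $n$. We determine how, and how fast, the gradient flow of the Ding functional approaches a canonical metric on $X$.

Embed $X$ by a very ample system $|-pK_X|$, and let $\omega\in c_1(X)$ be $1/p$ times the restricted Fubini--Study form. We write $\ddc=\frac{i}{2\pi}\partial\bar\partial$, $\omega_u=\omega+\ddc u$, $V=\int_X\omega^n$, and $\|\cdot\|$ for the sup norm. As usual, $\cH_\omega\subset\cE^2_\omega\subset\PSH_\omega$ are the spaces of smooth K\"ahler potentials, of finite energy potentials and of $\omega$-psh functions. Let $\mu$ be the adapted measure with $\Ric\,\mu=\omega$. A potential $u$ determines two probability measures,
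\[
m_u:=V^{-1}\omega_u^n,\qquad \mu_u:=e^{-u+L(u)}\mu,\qquad\text{where } L(u):=-\log\int_Xe^{-u}d\mu .
\]
Their ratio $w_u=e^{\rho_u}:=\mu_u/m_u$ defines the Ricci potential $\rho_u$. The K\"ahler--Einstein (KE) equation is $w_u=1$, and the inverse Monge--Amp\`ere (MA) flow is
\begin{equation}\label{flow}
\dot u=1-w_u .
\end{equation}

Collins--Hisamoto--Takahashi \cite{CHT22} introduced \eqref{flow} on Fano manifolds, and proved long time existence and weak convergence in the KE case; see also \cite{Kle24}. Chu--Darvas--Liu \cite{CDL26} constructed the flow on klt varieties for $u_0\in\cH_\omega$. They identified it with the minimizing movement flow, which makes sense for all $u_0\in\cE^2_\omega$, and showed that it converges in $L^1$ (in fact in $d_1$) to a continuous potential exactly when $X$ is KE. When $X$ is a \emph{smooth} KE manifold, Yao \cite{Yao26} has since obtained smooth convergence, and Klemyatin \cite{Kle26} exponential convergence. Those proofs use global bounds for the evolving metric in terms of $\omega$, which are unavailable on a singular variety.

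We call $u\in\PSH_\omega\cap C^0(X)$ \emph{regular} if it is smooth on $X_\reg$, $\omega_u$ is K\"ahler there, and $\rho_u$ is bounded. KE potentials are regular \cite[Lemma 3.6]{BBEGZ19}. For a KE metric, let $\nu$ be the smallest eigenvalue larger than $1$ of $-\Delta=-g^{j\bar k}\partial_j\partial_{\bar k}$ on $W^{1,2}(X_\reg)$. Our first result is the following.

\begin{theorem}\label{thm:KE}
The flow $u_t$ starting from $u_0\in\cE^2_\omega$ converges uniformly on $X$ to a bounded function if and only if $X$ admits a KE metric and $u_0$ is bounded. In that case the limit $u_\infty$ is a KE potential. Moreover, there are $C,T$, depending only on $(X,\omega)$ and a bound for $\|u_0\|$, such that for $t\ge T$ the potential $u_t$ is regular and
\[
\|u_t-u_\infty\|+\|\rho_{u_t}\|\le Ce^{-(\nu-1)t}.
\]
The same rate holds for $u_t-u_\infty$ in $C^k(F)$, for all $k$ and $F\Subset X_\reg$. The exponent $\nu-1$ cannot be increased, even for $u_0\in\cH_\omega$ and in the $L^1$ norm.
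\end{theorem}

No assumption is made on $\Aut(X)$. For $X=\mathbb P^n$ the exponent is $\frac{n+3}{n+1}$.

The flow also has self-similar solutions. A \emph{Mabuchi soliton} is a regular potential $v$ such that $\nabla^{1,0}w_v$ is holomorphic on $X_\reg$; see \cite{Mab01}, and \cite{BWN14,HL23} for the existence theory on singular varieties. The group $G:=\Aut(X)\times\RR$ acts on potentials, by pulling back metrics and adding constants. A soliton $v$ determines a one-parameter subgroup $\Sigma_t$ of $G$ such that $\Sigma_tv$ solves \eqref{flow}. This subgroup is trivial when $v$ is KE. We will see that the quadratic form
\begin{equation}\label{Q}
\cQ_v(f):=\int_X|\nabla f|^2_{\omega_v}d\mu_v-\int_X(f-[f]_v)^2d\mu_v,\qquad [f]_v:=\int_Xf\,d\mu_v,
\end{equation}
is nonnegative and has discrete spectrum in $L^2(m_v)$. Let $\lambda=\lambda(v)$ be its first positive eigenvalue. In the KE case $\lambda=\nu-1$.

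\begin{theorem}\label{thm:main}
Suppose that $X$ admits a Mabuchi soliton $v$. For the flow $u_t$ starting from $u_0$, put $\tilde u_t:=\Sigma_{-t}u_t$.\\
(i) (convergence) If $\|u_0\|\le M$, there is a Mabuchi soliton $u_\infty\in Gv$ such that
\[
\|\tilde u_t-u_\infty\|\le C_Me^{-\lambda t},\qquad t\ge0 .
\]
(ii) (regularity) If $\|u_0\|\le M$ and $t\ge T_M$, then $u_t$ is regular, solves \eqref{flow} classically on $X_\reg$, and
\[
\|\rho_{u_t}\|\le C_M,\qquad \|\tilde u_t-u_\infty\|_{C^k(F)}\le C_{M,k,F}\,e^{-\lambda t}\quad (F\Subset X_\reg).
\]
(iii) (sharpness) For some $u_0\in\cH_\omega$ we have $\liminf_{t\to\infty}e^{\lambda t}\|\tilde u_t-u_\infty\|_{L^1(\mu)}>0$.\\
(iv) (unbounded data) If $u_0\in\cE^2_\omega$ is unbounded, so is every $u_t$. Still, $\tilde u_t$ converges in $d_2$ to an element of $Gv$.

Conversely, if for some $u_0\in\cH_\omega$ the quantity $\|\rho_{u_t}\|+\inf_{\gamma\in G}\|\gamma u_t\|$ stays bounded as $t\to\infty$, then $X$ admits a Mabuchi soliton.
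\end{theorem}

This is the analogue for \eqref{flow} of the convergence of the K\"ahler--Ricci flow to solitons \cite{TZ07,DS20}. To our knowledge, the optimal exponent, the treatment of rough data and the convergence to solitons are new even for smooth $X$. For solitons, the earlier result we know is the $L^2$ convergence of $w_{u_t}$ in moment coordinates, for invariant metrics on toric manifolds \cite{CHT22}. The waiting time in (ii) is necessary (Remark \ref{rem:wait}). We do not describe the flow when $X$ has no Mabuchi soliton; for that case, with $X$ smooth, see \cite{Xia21,His23,Lam26}.

The proof has two parts. First, the contractivity of the flow in $d_2$ is upgraded to a time independent $C^0$ bound, using a barrier that solves an elliptic MA equation. This gives two-sided bounds for the Ricci potential (Section \ref{sec:est}). Second, we linearize at a soliton without any bound on $\ddc u$ near the singular set. This is possible because the nonlinear remainder has a sign, and its integral is controlled by Aubin's $J$ functional (Section \ref{sec:conv}). The kernel of the linearization is identified in Section \ref{sec:analysis}.

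Several ideas are borrowed. The use of $d_2$ comes from \cite{CHT22,CDL26}, and comparison with auxiliary MA equations from \cite{GPT23,CC23}. The upper bound for $w_u$ adapts \cite[Proposition 4.11]{CDL26}. Test functions weighted by time are familiar from the K\"ahler--Ricci flow \cite{ST17}. The iteration that removes an integrable kernel goes back to \cite{AA81}.

\section{Preliminaries}

\subsection{Potentials and symmetries}
For $\gamma=(g,c)\in G$, define $\gamma u$ by $e^{-\gamma u}\mu=e^{-c}g^*(e^{-u}\mu)$. Products in $G$ are compositions of these transformations. We have
\[
\omega_{\gamma u}=g^*\omega_u,\quad \gamma u-\gamma u'=(u-u')\circ g,\quad L(\gamma u)=L(u)+c,\quad w_{\gamma u}=w_u\circ g .
\]
Thus $G$ acts by isometries of the sup norm, and preserves $\cH_\omega$ and equation \eqref{flow}. The potential $u$ defines a metric $|\cdot|_u$ on $-pK_X$, and the Hermitian norm $\int|s|_u^2d\mu_u$ on $H^0(X,-pK_X)$. Up to the factor $e^{-pc}$, the map $g^*$ carries the norm of $u$ to that of $\gamma u$. Hence
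\begin{equation}\label{proper}
\|u\|,\|\gamma u\|\le M\ \Longrightarrow\ \gamma \text{ lies in a compact subset of $G$ depending only on } M.
\end{equation}

As in \cite[\S4.1]{CDL26}, fix a log resolution $\pi:Y\to X$, a K\"ahler form $\omega_Y$ and $\psi\in\PSH_\omega$, $\psi\le0$, with $\omega_\psi=\omega_Y$ on $X_\reg$ and with logarithmic poles along the whole exceptional divisor. Then $\mu\le Ce^{-A_1\psi}\omega_Y^n$ for some $A_1>0$. If $X$ is smooth, $Y=X$ and $\psi$ is constant.

\subsection{Results from pluripotential theory}
Let $E$ denote the MA energy. We use the following known facts.

\smallskip\noindent
(P1) Each $u\in\PSH_\omega$ is a decreasing limit of elements of $\cH_\omega$ \cite{CGZ13}. The convergence is uniform if $u$ is continuous, and holds in $d_2$ if $u\in\cE^2_\omega$ \cite{DNG18}.

\smallskip\noindent
(P2) Up to dimensional constants, $d_2(u,u')^2$ is comparable to the $G$-invariant quantity $\int|u-u'|^2(dm_u+dm_{u'})$ \cite{Dar15,DNG18}.

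\smallskip\noindent
(P3) $\int(\sup u-u)d\mu\le C$ for $u\in\PSH_\omega$. If $\sup u\le B$ and $E(u)\ge-B$, then $\int e^{-ru}d\mu\le C(B,r)$ for all $r>0$ \cite[Theorem 1.1, Proposition 1.4]{BBEGZ19}.

\smallskip\noindent
(P4) If $f\mu$ is a probability measure with $f\in L^2(\mu)$, the solution of $m_\varphi=f\mu$, $\sup\varphi=0$, is bounded in terms of $\|f\|_{L^2(\mu)}$ \cite{EGZ09}. If $\log f$ is smooth on $X_\reg$ and is a difference of bounded quasi-psh functions on $Y$, then $\varphi$ is smooth on $X_\reg$ \cite[Appendix B]{BBEGZ19}.

\smallskip\noindent
(P5) For bounded potentials put
\[
I(u,u'):=\int(u'-u)(dm_u-dm_{u'}),\qquad J_u(u'):=\int(u'-u)dm_u-E(u')+E(u).
\]
Then $\frac1{n+1}I\le J_u\le I$ \cite{BBEGZ19}. If $\omega_u$ is a smooth K\"ahler form on $X_\reg$, integration by parts gives $\int|\nabla(u'-u)|^2_{\omega_u}dm_u\le nI(u,u')$.

\subsection{The inverse MA flow}
We write $\Delta f=\tr_{\omega_u}\ddc f$, $Z_f=g^{j\bar k}f_{\bar k}\partial_j$, $\nabla f=\operatorname{Re}Z_f$, and $\langle\nabla f,\nabla h\rangle=(\nabla f)(h)$.

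\begin{definition}
A \emph{solution} on an interval $\mathcal I$ is a function $u\in C(X\times \mathcal I)\cap C^\infty_xC^1_t(X_\reg\times \mathcal I)$, with $u_t\in\PSH_\omega$, that satisfies \eqref{flow} on $X_\reg$ and has $w:=w_{u_t}$ bounded on compact subintervals. It is \emph{regular} if $\rho_{u_t}$ is bounded on compact subintervals.
\end{definition}

The minimizing movement flow of the Ding functional $D=L-E$ is a semigroup of $d_2$-contractions of $\cE^2_\omega$, along which $D(u_t)\to\inf D$; see \cite{May98,AGS} and \cite[\S5]{CDL26}. We call it simply \emph{the flow}. By \cite[Theorem 1.1, Proposition 5.2]{CDL26}, for $u_0\in\cH_\omega$ the flow is the unique solution on $(0,\infty)$ that is continuous up to $t=0$ with value $u_0$. We also need the following bound from the same paper: for $u_0\in\cH_\omega$,
\begin{equation}\label{apriori}
\log\tr_{\omega_Y}\omega_{u_t}\le C(u_0,T)-A_0\psi\qquad\text{on }X_\reg\times(0,T].
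\end{equation}
Here $A_0$ does not depend on $u_0$ or $T$. This is \cite[Proposition 4.13]{CDL26}, whose proof gives the coefficient of $\psi$ explicitly in terms of data on $Y$.

Along a solution, $E(u_t)$ is constant, since its derivative is $\int(1-w)dm_u=0$. By dominated convergence $L(u_t)$ is $C^1$, so $w$ is $C^1$ in time. With $\cP:=\partial_t-w\Delta$ and $[w]:=[w]_{u_t}$, direct differentiation gives
\begin{equation}\label{evol}
\begin{gathered}
\dot L=1-[w],\qquad \partial_tm_u=-(\Delta w)m_u,\qquad\partial_t\mu_u=(w-[w])\mu_u,\\
\cP w=w(w-[w]),\qquad \cP(u-t-\varphi)=w(\tr_{\omega_u}\omega_\varphi-n-1)
\end{gathered}
\end{equation}
for time independent $\varphi$. Since $w>0$ we have $u_t\le u_0+t$. By approximation, this inequality and the conservation of $E$ hold for all $u_0\in\cE^2_\omega$.

\section{Analysis on the regular locus}\label{sec:analysis}

This section does not assume that a soliton exists. Let $u$ be regular. The measures $m_u,\mu_u,\mu$ are then comparable. Let $W^{1,2}$ be the space of functions on $X_\reg$ with $f,|\nabla f|\in L^2(m_u)$.

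Put $\eta_k=\chi(\psi/k)$, where $\chi$ is a smooth cutoff equal to $1$ on $[-1,0]$ and to $0$ on $(-\infty,-2]$. By (P5), applied to $\max(\psi,-2k)$, we get
\begin{equation}\label{cutoff}
\int|\nabla\eta_k|^2dm_u\le C(\|u\|)/k .
\end{equation}
In particular $C^\infty_c(X_\reg)$ is dense in $W^{1,2}$.

\subsection{Sobolev and Poincar\'e inequalities}
Inequalities like the next one are due to Guo--Phong--Song--Sturm \cite{GPSS23}. We give a direct proof of the version we need.

\begin{lemma}\label{lem:sob}
If $\|u\|+\|\rho_u\|\le M$, then $\|f\|_{L^{4n/(2n-1)}}\le C_M\|f\|_{W^{1,2}}$.
\end{lemma}

\begin{proof}
Let $f,\zeta\in C_c^\infty(X_\reg)$ with $\zeta\ge0$ and $\|\zeta\|_{L^{2n}(\mu)}\le1$. Use (P4) to solve $m_\varphi=c(1+\zeta^n)\mu$, and put $h=\varphi-u$. Then $|h|\le C$, and $\Delta h\ge C^{-1}\zeta-n$ by the arithmetic--geometric mean inequality. Integrating by parts,
\[
\int f^2e^h(\Delta h+|\nabla h|^2)dm_u=-2\int fe^h\langle\nabla f,\nabla h\rangle dm_u\le\int e^h(f^2|\nabla h|^2+|\nabla f|^2)dm_u .
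\]
So $\int f^2\zeta\,d\mu\le C\|f\|^2_{W^{1,2}}$. Take the supremum over $\zeta$.
\end{proof}

Together with Rellich's theorem on compact subsets of $X_\reg$, this shows that $W^{1,2}\subset L^2$ is compact. Hence the form $\cQ_u$ of \eqref{Q} has discrete spectrum in $L^2(m_u)$. Its eigenfunctions are smooth on $X_\reg$, and they are bounded by Moser iteration.

For smooth $X$ the next lemma is classical, going back to Matsushima; for related singular statements see \cite{Ber15} and \cite[Appendix C]{BBEGZ19}. The usual Bochner argument has boundary terms that \eqref{cutoff} does not control, so we vary the metric instead.

\begin{lemma}\label{lem:kernel}
The form $\cQ_u$ is nonnegative. Its kernel $\cK_u$ consists of the bounded smooth real functions $f$ on $X_\reg$ for which $Z_f$ is holomorphic. Every $f\in\cK_u$ satisfies
\begin{equation}\label{eigen}
\Delta f+Z_f(\log w_u)=[f]_u-f .
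\end{equation}
\end{lemma}

\begin{proof}
The manifold $X_\reg$ carries a complete K\"ahler metric. View a smooth complex valued $f\in L^2$ as an $(n,0)$-form with values in $-K_X$, whose metric has curvature $\omega_u$. The H\"ormander--Demailly estimate \cite{Dem82} gives $f'$ with $\bar\partial f'=\bar\partial f$ and $\int|f'|^2d\mu_u\le\int|\bar\partial f|^2d\mu_u$. Since $X$ is normal and compact, $f-f'$ is constant. Thus
\begin{equation}\label{poinc}
\inf_{c\in\mathbb C}\int|f-c|^2d\mu_u\le\int|\bar\partial f|^2_{\omega_u}d\mu_u,
\end{equation}
and $\cQ_u\ge0$.

Locally write $\mu_u=e^{-\Phi}dV$ with $dV$ Euclidean, so that $g_{j\bar k}=\Phi_{j\bar k}$. Put $\delta_j=\partial_j-\Phi_j$ and $\delta_{\bar k}=\partial_{\bar k}-\Phi_{\bar k}$. With $Z=Z_f$, the left side of \eqref{eigen} is $\delta_jZ^j$.

Suppose $\cQ_u(f)=0$ and $[f]_u=0$. Then $f$ is an eigenfunction, so it is smooth and bounded, and it gives equality in \eqref{poinc}. Compactly supported complex variations of $f$ give $\delta_jZ^j=-f$. Now \eqref{poinc} also holds for $u+s\chi$, if $\chi\in C^\infty_c(X_\reg)$ and $|s|$ is small. The first variation in $s$ must therefore vanish:
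\[
\int\big(\chi_{j\bar k}Z^j\overline{Z^k}+\chi(|\nabla f|^2-f^2)\big)d\mu_u=0 .
\]
As $\chi$ is arbitrary, $\delta_{\bar k}\delta_j(Z^j\overline{Z^k})=f^2-|\nabla f|^2$. On the other hand, $\delta_jZ^j=-f$ and $\delta_{\bar k}\partial_j=\partial_j\delta_{\bar k}+g_{j\bar k}$ give
\[
\delta_{\bar k}\delta_j(Z^j\overline{Z^k})=\delta_{\bar k}\big(-f\overline{Z^k}+Z^j\partial_j\overline{Z^k}\big)=f^2-|\nabla f|^2+\partial_{\bar k}Z^j\,\partial_j\overline{Z^k}.
\]
In normal coordinates the last term is $\sum|f_{\bar j\bar k}|^2$. So $Z$ is holomorphic.

Conversely, let $f$ be bounded with $Z$ holomorphic. Then $\delta_jZ^j+f$ is holomorphic, hence constant. Test this equation with $\eta_k^2f$ and with $\eta_k$, and use \eqref{cutoff}. We get $f\in W^{1,2}$, then \eqref{eigen}, and then $\cQ_u(f)=0$.
\end{proof}

For $f\in\cK_u$ the field $Z_f$ extends to the normal variety $X$. So $\nabla f$ has a flow $h_s\in\Aut(X)$, and we define $\Gamma_f:=(h_1,[f]_u)\in G$. The left side of \eqref{eigen} is the divergence of $Z_f$ with respect to $\mu_u$. Taking real and imaginary parts, we find that
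\begin{equation}\label{Gamma}
\Gamma_fu=u+\int_0^1f\circ h_s\,ds,
\end{equation}
that the flow of $\operatorname{Im}Z_f$ fixes $u$, and that $f$ Poisson commutes with $w_u$.

If $v$ is a Mabuchi soliton, then $\theta:=1-w_v\in\cK_v$. We set $\Sigma_t:=\Gamma_{t\theta}=(\sigma_t,t[\theta]_v)$, where $\sigma_t$ is the flow of $\xi:=\nabla\theta$. By \eqref{Gamma}, $v_t:=\Sigma_tv$ is a regular solution on $\RR$. For $f\in\cK_v$ the Hamiltonian fields $\operatorname{Im}Z_f$ and $\operatorname{Im}Z_\theta$ commute, and so do the holomorphic fields $Z_f$ and $Z_\theta$. Hence $\Gamma_f$ belongs to the centralizer $G_\Sigma$ of $\{\Sigma_t\}$ in $G$.

\subsection{Integral estimates along regular solutions}
In the smooth case the following formula is in \cite[\S2]{CHT22}.

\begin{lemma}\label{lem:mono}
Along a regular solution, $|\nabla w|^2$ is integrable over compact time intervals and $\frac d{dt}[w]=-2\cQ_{u_t}(w)\le0$. Thus $L(u_t)$ is convex. If it is affine, then $u_t$ is a Mabuchi soliton for almost every $t$.
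\end{lemma}

\begin{proof}
By \eqref{evol} and integration by parts,
\[
\frac d{dt}\int\eta_k^2w\,d\mu_u=-2\int\big(\eta_k^2|\nabla w|^2+\eta_kw\langle\nabla\eta_k,\nabla w\rangle-\eta_k^2w(w-[w])\big)d\mu_u .
\]
Integrate in time. The Cauchy--Schwarz inequality and \eqref{cutoff} bound $\iint\eta_k^2|\nabla w|^2$ uniformly in $k$, and then show that the middle term tends to $0$. The last claim follows from Lemma \ref{lem:kernel}.
\end{proof}

\begin{proposition}[$L^2$--$L^\infty$ estimate]\label{prop:moser}
Let $u,u'$ be solutions on $[0,\tau]$ such that $|u|,|u'|,|\rho_u|,|\rho_{u'}|\le M$. Then
\[
\|u'_\tau-u_\tau\|\le C_{M,\tau}\sup_{0\le t\le\tau}\|u'_t-u_t\|_{L^2(\mu)} .
\]
\end{proposition}

\begin{proof}
Put $\phi=u'-u$ and $\ell=L(u')-L(u)$. Let $K$ be the supremum on the right, which we may assume positive; then $|\ell|\le CK$. With respect to $u$ we have
\[
\dot\phi/w=1-w_{u'}/w\le\log(w/w_{u'}),\qquad \Delta\phi\ge\log(m_{u'}/m_u)=\log(w/w_{u'})-\phi+\ell .
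\]
So $\cP\phi\le w(\phi-\ell)$. The function $z=K+\frac12(\phi+\sqrt{\phi^2+K^2})$ is increasing and convex in $\phi$, and $\phi^++K\le z\le\phi^++2K$. Hence $\cP z\le Cz$. For $r\ge2$, \eqref{evol} gives
\[
\frac d{dt}\int\eta_kz^r\,dm_u=\int\eta_k\,\cP(z^r)\,dm_u-\int\langle\nabla\eta_k,\,w\nabla z^r-z^r\nabla w\rangle dm_u .
\]
After integration in time the last term tends to $0$, by \eqref{cutoff}, (P5) and Lemma \ref{lem:mono}. Therefore, in the sense of distributions,
\[
\frac d{dt}\int z^rdm_u+C^{-1}\int|\nabla z^{r/2}|^2dm_u\le Cr\int z^rdm_u .
\]
With Lemma \ref{lem:sob} this yields, for $0\le s<s'<\tau$ and $\beta=1+\frac1{2n}$,
\[
\|z\|_{L^{\beta r}(X\times[s',\tau])}\le\big(Cr/(s'-s)\big)^{1/r}\|z\|_{L^r(X\times[s,\tau])}.
\]
Iterating from $r=2$ gives $\sup z_\tau\le CK$. Finally exchange $u$ and $u'$.
\end{proof}

Call a family of solutions on an open interval \emph{controlled} if, on each compact subinterval $\mathcal I'$, the functions $u$ and $\rho_u$ are uniformly bounded, and so are the $C^k_xC_t^{1,\alpha}(F\times \mathcal I')$ norms of $u$, for all $k$ and $F\Subset X_\reg$ and some $\alpha=\alpha(F,\mathcal I')>0$. The Arzel\`a--Ascoli theorem and Proposition \ref{prop:moser} give the following.

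\begin{corollary}\label{cor:cpt}
Every sequence in a controlled family has a subsequence converging to a regular solution, uniformly on each $X\times \mathcal I'$ and in $C^\infty_xC^1_t$ on compact subsets of $X_\reg\times \mathcal I'$.
\end{corollary}

\section{Uniform estimates along the flow}\label{sec:est}

Fix a Mabuchi soliton $v$. Put $v_t=\Sigma_tv$ and $b:=\inf w_v\in(0,1]$, and normalize $\psi\le\min(v,0)$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:unif}
For each $M$ there are $C,T$ such that every flow with $\|u_0\|\le M$ is a regular solution on $[T,\infty)$, and
\[
\sup_{t\ge0}\|\tilde u_t\|+\sup_{t\ge T}\|\rho_{u_t}\|\le C .
\]
For each $R$, the solutions $s\mapsto\Sigma_{-t}u_{t+s}$ on $(-R,R)$, with $t\ge T+R$ and $\|u_0\|\le M$, form a controlled family.
\end{theorem}

\begin{lemma}\label{lem:growth}
Let $u$ be a solution on $(0,\infty)$, continuous up to $t=0$, and put $\kappa=7\sup w_v$. Then $\|u_t-v_t\|\le e^{\kappa t}\|u_0-v\|$ as long as the right side is at most $1$. Moreover, $v_t$ is the flow starting from $v$.
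\end{lemma}

\begin{proof}
Let $N=\sup_{[t_1,t_2]}\|u_t-v_t\|$ and $K>(e^{2N}-1)\sup w_v$. For small $\delta>0$, the function
\[
H=u_t-(1-\delta)v_t-\delta\psi+Kt
\]
attains its minimum on $X_\reg\times[t_1,t_2]$. At a minimum with $t>t_1$ we have $\omega_{u_t}\ge(1-\delta)\omega_{v_t}$, so $w_{u_t}\le(1-\delta)^{-n}e^{2N}w_{v_t}$. Then $\dot H=\delta-w_{u_t}+(1-\delta)w_{v_t}+K>0$, which is impossible.

With $u$ and $v$ exchanged, at such a minimum $w_{u_t}\ge(1-\delta)^ne^{-2N}w_{v_t}$, and again $\dot H>0$. Letting $\delta\to0$,
\[
\|u_{t_2}-v_{t_2}\|\le\|u_{t_1}-v_{t_1}\|+(t_2-t_1)(e^{2N}-1)\sup w_v .
\]
Since $e^{2N}-1\le7N$ for $N\le1$, Gronwall's lemma gives the estimate. For the last claim, approximate $v$ uniformly by elements of $\cH_\omega$, and use the estimate together with $d_2$-contractivity.
\end{proof}

In the next two propositions $u_0\in\cH_\omega$ and $\|u_0\|\le M$. Constants depend only on $M$ and $v$.

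\begin{proposition}[$C^0$ estimate]\label{prop:C0}
We have $\|u_t-v_t\|\le C$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix an integer $k\ge0$, and put $\hat u_s=\Sigma_{-k}u_{k+s}$ for $s\in[0,1]$. By Lemma \ref{lem:growth} and contractivity, $d_2(u_t,v_t)\le C$. So (P2) gives
\[
\int|\hat u_s-v_s|^2(dm_{\hat u_s}+dm_{v_s})\le C .
\]
For $s\in[0,1]$ we have $|v_s|\le C$ and $m_{v_s}\le C\mu$. Hence $|\sup\hat u_s|\le C$ by (P3), which proves the upper bound for $u_t-v_t$. Also $E(\hat u_s)\ge E(v_s)+\int(\hat u_s-v_s)dm_{\hat u_s}\ge-C$. By (P3) and (P4), the solution of
\[
m_\varphi=c\,e^{-2\hat u_1}\mu,\qquad\sup\varphi=0,
\]
is smooth on $X_\reg$, with $c\ge C^{-1}$ and $|\varphi|+|v_s|\le C_1$. Here $C_1\ge1$ is independent of $k$.

Put $\eps=b/(6C_1)$. For small $\delta>0$ consider
\[
H=\hat u_s-(1-\eps-\delta)v_s-\eps\varphi-\delta\psi-bs/3
\]
on $X_\reg\times[0,1]$, and suppose its minimum is attained with $s>0$. At that point $\omega_{\hat u_s}\ge\eps\omega_\varphi$. Using $L(\hat u_s)\le C$ and $\hat u_1\le\hat u_s+1$, we get
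\[
w_{\hat u_s}\le C\eps^{-n}e^{-\hat u_s+2\hat u_1}\le Ce^{\hat u_s}.
\]
Since $\dot v_s\le1-b$, we also have $0\ge\partial_sH\ge2b/3-w_{\hat u_s}$. So $\hat u_s\ge-C$ at the minimum, and $\min H\ge-C_2$.

Let $y(t)=\inf(u_t-v_t)$. Comparing the values of $H$ at $s=1$ with its minimum and letting $\delta\to0$,
\[
y(k+1)+C_1\eps-b/3\ge\min\{y(k)-C_1\eps,\,-C_2\}.
\]
By the choice of $\eps$, this gives $y(k+1)\ge\min\{y(k),-C_2\}$. So $y$ is bounded below on the integers. For $t\in[k,k+1]$, use $u_t\ge u_{k+1}-1$ and $|\dot v_t|\le C$.
\end{proof}

\begin{proposition}[Ricci potential estimate]\label{prop:rho}
There is $T$ such that $\|\rho_{u_t}\|\le C$ for $t\ge T$.
\end{proposition}

\begin{proof}
Fix $t_0>0$, and put $\hat u_s=\Sigma_{-t_0}u_{t_0+s}$ and $w=w_{\hat u_s}$.

\emph{Upper bound.} For $s\in[0,1]$ we have $|\hat u_s|\le C$. Put $\varphi_\delta=(1-\delta)v+\delta\psi$ and $B_\delta=\hat u_s-s-\varphi_\delta+C'$, with $C'$ chosen so that $1\le B_0\le C$. Note that $B_\delta\ge B_0$. Since $w$ is bounded, $H_\delta=sw/B_\delta$ attains its maximum for $\delta>0$, and $\max H_\delta\to\sup H_0\in(0,\infty)$ as $\delta\to0$. So for small $\delta$ we have $B_\delta/B_0=H_0/H_\delta\le2$ at a maximum point.

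Suppose $H_\delta\ge1$ there. Then $s>0$, $\nabla H_\delta=0$ and $\cP H_\delta\ge0$, so \eqref{evol} gives
\[
H_\delta\,w\,(\tr_{\omega_{\hat u}}\omega_{\varphi_\delta}-n-1)\le\cP(sw)\le w+sw^2=w(1+H_\delta B_\delta).
\]
Thus $\tr_{\omega_{\hat u}}\omega_{\varphi_\delta}\le C$. This trace is at least $n(1-\delta)(m_v/m_{\hat u})^{1/n}\ge C^{-1}w^{1/n}$. Hence $H_\delta\le C$ in all cases. Letting $\delta\to0$ gives $w\le C$ at $s=1$.

\emph{Lower bound.} Let $a(s)$ solve $a'=[w]a+n+1$, $a(0)=0$, and put
\[
H=a(s)w+\hat u_s-s-(1-\delta)\hat u_0-\delta\psi .
\]
By \eqref{evol}, $\cP H\ge w(a'-[w]a-n-1)+aw^2>0$ for $s>0$. Since $w>0$, the minimum of $H$ on $X_\reg\times[0,R]$ is attained, necessarily at $s=0$. Letting $\delta\to0$ and using Proposition \ref{prop:C0},
\[
a(R)\,w_{\hat u_R}\ge R+\hat u_0-\hat u_R\ge R+v-v_R-C\ge bR-C .
\]
Choose $R$ so that the right side is at least $1$. Since $\int_0^R[w]\,ds=R+L(\hat u_0)-L(\hat u_R)\le C$, we have $a(R)\le C$. So $w_{\hat u_R}\ge C^{-1}$.
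\end{proof}

The last estimate does not require a soliton.

\begin{proposition}[Local higher order estimates]\label{prop:C2}
Let $u$ be a flow with $u_0\in\cH_\omega$. Suppose $|u|+|\rho_u|\le M$ on $[t_0,t_0+1]$, where $t_0>0$. Then the $C^k_xC^{1,\alpha}_t$ norms of $u$ on $F\times[t_0+\frac34,t_0+1]$ are bounded in terms of $M$, $k$ and $F\Subset X_\reg$, for some $\alpha=\alpha(M,F)>0$.
\end{proposition}

\begin{proof}
Put $\Theta=\tr_{\omega_Y}\omega_u$ and $\tau=\tr_{\omega_u}\omega_Y$. On $X_\reg$ we have $\Ric(\omega_u)=\omega_u+\ddc\log w$, so $\tr_{\omega_Y}\Ric(\omega_u)\le\Theta-\dot\Theta/w$. The Aubin--Yau inequality then gives $\cP\log\Theta\le w(B\tau+1)$, where $B\geq 0$ depends only on the curvature of $\omega_Y$.

Fix $A>\max(A_0,2A_1,B+1)$ and put $H=(t-t_0)\log\Theta-A(u-\psi)$. By \eqref{apriori}, $H$ attains its maximum on $X_\reg\times[t_0,t_0+1]$. If $t=t_0$ or $\Theta\le1$ there, then $H\le C$. Otherwise
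\[
0\le\cP H\le\log\Theta+w(B\tau+1)+A(n+1)w-Aw\tau,
\]
so $\tau\le C(1+\log\Theta)$. It follows that
\[
\Theta\le C\tau^{n-1}\omega_u^n/\omega_Y^n\le C(1+\log\Theta)^{n-1}e^{-A_1\psi}.
\]
Thus $\log\Theta\le C-2A_1\psi$ at the maximum, and again $H\le C$.

Consequently $\log\Theta\le C-2A\psi$ for $t\ge t_0+\frac12$. With the bound on $\rho_u$, the equation is uniformly parabolic on compact subsets of $X_\reg$, and $L(u_t)$ is uniformly Lipschitz. The Evans--Krylov and Schauder estimates now apply, as in \cite[Theorem 4.14]{CDL26}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
For $u_0\in\cH_\omega$, combine Propositions \ref{prop:C0} and \ref{prop:rho} with Proposition \ref{prop:C2}, applied to the flows $\Sigma_{-t}u$. In general, (P1) gives $u_0^j\in\cH_\omega$ with $\|u_0^j\|\le M+1$ and $d_2(u_0^j,u_0)\to0$. Then $u^j_t\to u_t$ in $d_2$ for every $t$. By Corollary \ref{cor:cpt}, all the conclusions pass to the limit after increasing $T$.
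\end{proof}

\begin{remark}\label{rem:wait}
The time $T$ must grow at least linearly in $M$. Take $h\le0$ of finite energy with a dense set of poles, and $u_0=\max(h,-M)$. If $u_t$ is continuous, then $u_t\le u_0+t$ forces $u_t\le t-M$. So $t-M\ge E(u_t)=E(u_0)\ge E(h)$.
\end{remark}

\section{Convergence of the inverse MA flow}\label{sec:conv}

Let $\cS$ be the set of Mabuchi solitons whose one-parameter subgroup is $\Sigma$. It is preserved by $G_\Sigma$. In the first two subsections $v$ is any element of $\cS$, and $w=w_v$, $\Delta$, $\nabla$, $\cQ$, $\cK$ and $\lambda$ refer to $v$. Choose an orthonormal basis $\{e_j\}$ of $L^2(m_v)$ consisting of eigenfunctions of $\cQ$, with eigenvalues $0\le\lambda_j\nearrow\infty$.

\subsection{Linearization at a soliton}
Let $u$ be a solution on $(0,\infty)$, continuous up to $t=0$. Put
\[
\phi_t=\tilde u_t-v,\qquad a_j(t)=\int\phi_te_j\,dm_v,\qquad J(t)=J_v(\tilde u_t),\qquad x=w_{\tilde u_t}/w .
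\]
The nonlinear remainder is
\begin{equation}\label{q}
q:=\big(\Delta\phi-\log(m_{\tilde u}/m_v)\big)+(x-1-\log x).
\end{equation}
Both brackets are nonnegative.

\begin{proposition}\label{prop:lin}
We have $a_j'=-\lambda_ja_j+r_j$, where the following holds. If $\|\phi_t\|\le N$ on $[t_1,t_2]$, then
\begin{equation}\label{rem}
\int_{t_1}^{t_2}\Big(\int q\,d\mu_v+\frac{|r_j|}{\|e_j\|}\Big)dt\le C\big(J(t_1)+N^2(t_2-t_1)\big).
\end{equation}
If moreover $t_2-t_1\ge1$, then
\begin{equation}\label{tail}
J(t_2)+\sum_j\lambda_ja_j(t_2)^2\le CN^2 .
\end{equation}
The constant $C$ depends only on $n$ and $\|\rho_v\|$.
\end{proposition}

\begin{proof}
Differentiating $\phi_t\circ\sigma_t=u_t-v_t$ gives $\partial_t\phi+\xi\phi=w(1-x)$, where $\xi=-\nabla w$. With $\ell=L(\tilde u)-L(v)$ we have $\log(m_{\tilde u}/m_v)+\log x=\ell-\phi$. So $q=\Delta\phi+\phi-\ell+x-1$, and
\[
\partial_t\phi=w\Delta\phi+\langle\nabla w,\nabla\phi\rangle+w(\phi-[\phi]_v)+w(\Lambda-q),
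\]
where $\Lambda:=[\phi]_v-\ell=\log\int e^{[\phi]_v-\phi}d\mu_v$. Jensen's and Hoeffding's inequalities give $0\le\Lambda\le N^2/2$.

Since $\Delta\phi\ge-n$ and $\int\Delta\phi\,dm_v=0$, the function $q$ is integrable, locally uniformly in $t>0$. Let $e\in W^{1,2}$ be smooth and bounded. Integrate the equation against $\eta_ke\,m_v$ and let $k\to\infty$, using \eqref{cutoff} and (P5). We get
\begin{equation}\label{weak}
\frac d{dt}\int\phi e\,dm_v=-\cQ(\phi,e)+\int e\,(\Lambda-q)\,d\mu_v .
\end{equation}
Taking $e=e_j$ identifies $r_j$. The difference $E(\tilde u_t)-E(v)=E(u_t)-E(v_t)$ is constant, so taking $e=1$ gives
\[
J'=\Lambda-\int q\,d\mu_v .
\]
As $J\ge0$, this proves \eqref{rem}.

Next, (P5), Pinsker's inequality and \eqref{q} give
\[
J^2\le N^2\|m_v-m_{\tilde u}\|_{TV}^2\le2N^2\int\log\frac{m_v}{m_{\tilde u}}\,dm_v\le2N^2\int q\,dm_v\le CN^2\int q\,d\mu_v .
\]
So $y=J/N^2$ satisfies $y'\le1-y^2/C$. This forces $y\le C$ after one unit of time, whatever the initial value. Finally $\sum\lambda_ja_j^2=\cQ(\phi)\le CJ$ by (P5).
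\end{proof}

\subsection{Convergence near a soliton}

\begin{proposition}\label{prop:local}
Given $v\in\cS$ and $M$, there are $\eps_0,C>0$ with the following property. Let $u$ be a solution on $[0,\infty)$ with $|\rho_u|\le M$ and $\|u_0-v\|\le\eps\le\eps_0$. Then there is $\gamma\in G_\Sigma$ such that $\hat\phi_t:=\gamma^{-1}\tilde u_t-v$ satisfies
\[
\|\hat\phi_t\|\le C\eps e^{-\lambda t},\qquad t\ge0 .
\]
If $\lambda_j=\lambda$, then, uniformly in $u$ as $\eps\to0$,
\begin{equation}\label{leading}
\lim_{t\to\infty}e^{\lambda t}\int\hat\phi_te_j\,dm_v=e^\lambda a_j(1)+o(\eps).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We find $R\ge2$, depending only on $v$ and $M$, and $f\in\cK$ with $\|f\|\le C\eps$, such that
\begin{equation}\label{improve}
\|\tilde u_R-\Gamma_fv\|\le e^{-3\lambda R/4}\eps .
\end{equation}
For fixed $R$ and small $\eps_0$, Lemma \ref{lem:growth} gives $\|\phi_t\|\le e^{\kappa t}\eps\le1$ on $[0,R]$. Let $f$ be the orthogonal projection of $\phi_1$ to $\cK$. The space $\cK$ is finite dimensional and consists of bounded functions, so $\|f\|\le C\eps$. By Proposition \ref{prop:lin}, for $t\in[1,R]$ and $\lambda_k>0$,
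\[
|a_j(t)-e^{-\lambda_j(t-1)}a_j(1)|\le C_{R,j}\eps^2,\qquad\sum_{j>k}a_j(t)^2\le C_R\lambda_k^{-1}\eps^2 .
\]
Hence for $t\in[R-1,R]$,
\[
\|\phi_t-f\|_{L^2}\le\big(Ce^{-\lambda R}+C_R\lambda_k^{-1/2}+C_{R,k}\eps\big)\eps .
\]
Also $\|\Gamma_fv-v-f\|_{L^2}=o(\eps)$, by \eqref{Gamma} and dominated convergence applied to a basis of $\cK$.

Apply Proposition \ref{prop:moser} to $\Sigma_{-R}u_{R+s}$ and $\Sigma_s\Gamma_fv$, for $s\in[-1,0]$. Its constant does not depend on $R$, so
\[
\|\tilde u_R-\Gamma_fv\|\le\big(Ce^{-\lambda R}+C_R\lambda_k^{-1/2}+C_{R,k}\eps+o(1)\big)\eps
\]
with $C$ independent of $R$. Choosing first $R$, then $k$, and then $\eps_0$, we obtain \eqref{improve}.

\smallskip\noindent
\textbf{Step 2.} The solution $t\mapsto\Gamma_f^{-1}\Sigma_{-R}u_{R+t}$ satisfies the hypotheses with $e^{-3\lambda R/4}\eps$ in place of $\eps$. Iterating, we get $f_k\in\cK$ and $\gamma_k=\Gamma_{f_1}\cdots\Gamma_{f_k}$ with
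\[
\|f_{k+1}\|+\|\tilde u_{kR}-\gamma_kv\|\le C\eps e^{-3\lambda kR/4}.
\]
So $\gamma_k$ converges to some $\gamma=(g,c)\in G_\Sigma$, and all of these lie within $O(\eps)$ of the identity. By \eqref{Gamma}, $\|\gamma v-\gamma_kv\|\le\sum_{i>k}\|f_i\|$. With Lemma \ref{lem:growth} this gives $\|\hat\phi_t\|\le C\eps e^{-3\lambda t/4}$ for all $t\ge0$.

\smallskip\noindent
\textbf{Step 3.} Apply Proposition \ref{prop:lin} to $\gamma^{-1}u$, and mark its quantities with hats. For $t\ge1$ we get $\int_t^{t+1}|\hat r_j|\le C_j\eps^2e^{-3\lambda t/2}$, and so
\begin{equation}\label{integrable}
\int_1^\infty e^{\lambda t}|\hat r_j|\,dt\le C_j\eps^2 .
\end{equation}
If $\lambda_j=0$ then $\hat a_j(t)=-\int_t^\infty\hat r_j$. If $\lambda_j\ge\lambda$ we integrate from $t=1$. In both cases $|\hat a_j(t)|\le C_j\eps e^{-\lambda t}$. For $t\ge2$, Proposition \ref{prop:moser}, estimate \eqref{tail} and Lemma \ref{lem:growth} now give
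\[
\|\hat\phi_t\|\le C\sup_{t-1\le s\le t}\|\hat\phi_s\|_{L^2}\le C_k\eps e^{-\lambda t}+C\lambda_k^{-1/2}\|\hat\phi_{t-2}\| .
\]
Choose $k$ with $C\lambda_k^{-1/2}\le\frac12e^{-2\lambda}$. By induction, $e^{\lambda t}\|\hat\phi_t\|\le C\eps$.

\smallskip\noindent
\textbf{Step 4.} Let $\lambda_j=\lambda$. By \eqref{integrable}, the limit in \eqref{leading} equals $e^\lambda\hat a_j(1)+O(\eps^2)$. We have
\[
\hat\phi_1=\phi_1\circ g^{-1}-\sum_{k\ge0}(\gamma_{k+1}v-\gamma_kv)\circ g^{-1}.
\]
By \eqref{Gamma}, the $k$-th summand is an average of functions $f_{k+1}\circ h$, with $h\in\Aut(X)$ within $O(\eps)$ of the identity. As $h\to\mathrm{id}$, the measure $h_*(e_jm_v)$ tends to $e_jm_v$ in total variation, since the densities converge pointwise and the total variations are equal. Also $f_k\perp e_j$ and $\|\phi_1\|+\sum\|f_k\|\le C\eps$. Hence $\hat a_j(1)=a_j(1)+o(\eps)$.
\end{proof}

\subsection{Proofs of the main theorems}

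\begin{lemma}\label{lem:limit}
Let $u^j$ be flows with $\|u_0^j\|\le M$, and let $t_j\to\infty$. Then a subsequence of $\tilde u^j_{t_j}$ converges uniformly to an element of $\cS$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:unif} and Corollary \ref{cor:cpt}, a subsequence of $\Sigma_{-t_j}u^j_{t_j+s}$ converges to a regular solution $U_s$ on $\RR$, with $\|\Sigma_{-s}U_s\|\le C$ for all $s$. The convex function $L(U_s)-s[\theta]_v=L(\Sigma_{-s}U_s)$ is bounded on $\RR$, hence constant. By Lemma \ref{lem:mono}, $U_s$ is a soliton for almost every $s$. By Lemma \ref{lem:growth}, $U$ is self-similar from each such time on. So $U_s=\Sigma'_sU_0$ for all $s\in\RR$, where $\Sigma'$ is the subgroup of the soliton $U_0$.

By \eqref{proper}, $\Sigma_{-s}\Sigma'_s$ is bounded in $G$ for $s\in\RR$. In particular $\Sigma$ and $\Sigma'$ have the same component in $\RR$. Let their components in $\Aut(X)$ act on $H^0(X,-pK_X)$ as $e^{sA}$ and $e^{sA'}$. The flow of $\operatorname{Im}Z_\theta$ fixes $v$, so $iA$ is skew-Hermitian for the norm defined by $v$. Thus $A$, and likewise $A'$, is diagonalizable with real eigenvalues. If $P_a,P'_{a'}$ are their spectral projections, then
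\[
P_ae^{-sA}e^{sA'}P'_{a'}=e^{s(a'-a)}P_aP'_{a'}
\]
is bounded on $\RR$. So $P_aP'_{a'}=0$ for $a\ne a'$, and $A=A'$. Hence $\Sigma'=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The limit points in Lemma \ref{lem:limit} form a compact subset of $C^0(X)$. Cover it by finitely many open balls, with centers $v^i\in\cS$ and radii $\eps_0(v^i)$ given by Proposition \ref{prop:local} for the bound on $\rho$ in Theorem \ref{thm:unif}. By Lemma \ref{lem:limit} there is $T'\ge T$ such that $\tilde u_{T'}$ lies in one of these balls whenever $\|u_0\|\le M$. Proposition \ref{prop:local} and Theorem \ref{thm:unif} then give $u_\infty\in G_\Sigma v^i$ with
\[
\|\tilde u_t-u_\infty\|\le C_Me^{-\lambda(v^i)t},\qquad t\ge0 .
\]

Since $\lambda$ is constant on orbits, it remains to see that $\cS=G_\Sigma v$. By contractivity and (P2), any two flows satisfy
\begin{equation}\label{contract}
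d_2(\tilde u_t,\tilde u_t')\le Cd_2(u_0,u_0').
\end{equation}
Let $t\to\infty$ and apply Proposition \ref{prop:moser} to $\Sigma_su_\infty$ and $\Sigma_su'_\infty$. This shows that $u_0\mapsto u_\infty$ is Lipschitz in the sup norm on bounded sets. By Lemma \ref{lem:growth} this map fixes $\cS$. Proposition \ref{prop:local}, applied to self-similar solutions, shows that $G_\Sigma$-orbits are relatively open in $\{v'\in\cS:\|\rho_{v'}\|\le C\}$ for each $C$. So the orbit of $u_\infty$ is constant as $u_0$ runs through the segment joining two elements of $\cS$. This proves (i).

\smallskip
(ii) In view of Theorem \ref{thm:unif}, only the rate in $C^k(F)$ is left. For $s\in[-1,0]$, both $\Sigma_{-t}u_{t+s}$ and $\Sigma_su_\infty$ obey uniform local estimates. On compact subsets of $X_\reg$ their difference solves a linear uniformly parabolic equation, whose coefficients are bounded and H\"older continuous along with all their spatial derivatives. The inhomogeneous term is such a coefficient times the difference of the values of $L$, which is $O(e^{-\lambda t})$ by (i). Interior $W^{2,r}$ estimates, applied to the equation and its spatial derivatives, give the claim.

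\smallskip
(iii) Fix $j$ with $\lambda_j=\lambda$, and $\chi\in C_c^\infty(X_\reg)$ with $\int\chi e_j\,dm_v=1$. For small $\delta>0$ the potential $v+\delta\chi$ is continuous and $\omega$-psh. So (P1) gives $u_0\in\cH_\omega$ with $\|u_0-v-\delta\chi\|\le\delta^2$. Then $a_j(0)=\delta+O(\delta^2)$ and $J(0)=O(\delta^2)$.

Take $T$ from Theorem \ref{thm:unif} with $M=\|v\|+1$. By Lemma \ref{lem:growth}, $\|\phi_t\|\le C\delta$ on $[0,T+1]$. So \eqref{rem} gives $a_j(T+1)=e^{-\lambda(T+1)}\delta+O(\delta^2)$. Apply Proposition \ref{prop:local} to $t\mapsto\Sigma_{-T}u_{T+t}$, with $\eps=C\delta$. The limit in \eqref{leading} is $e^{-\lambda T}\delta+o(\delta)$, which is nonzero for small $\delta$. As $e_j$ is bounded, (iii) follows.

\smallskip
(iv) The first claim follows from $u_t\le u_0+t$. Choose $u_0^j\in\cH_\omega$ converging to $u_0$ in $d_2$. By \eqref{contract} and (i), the curve $\tilde u_t$ and the sequence $u^j_\infty=\gamma_jv$ converge in $d_2$ to the same limit. The potentials $\gamma_jv$ are $d_2$-bounded, and their Ricci potentials all have norm $\|\rho_v\|$. So they are uniformly bounded, by (P2)--(P4). By \eqref{proper} a subsequence of $\gamma_j$ converges, and the limit of $\tilde u_t$ lies in $Gv$.

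\smallskip
For the converse, choose $\gamma_j\in G$ with $\|\gamma_ju_j\|\le C$ for large integers $j$. As $|\dot u|\le C$, the solutions $\gamma_ju_{j+s}$ are uniformly bounded for $s\in[0,2]$. By Proposition \ref{prop:C2} and Corollary \ref{cor:cpt}, they subconverge on $(1,2)$ to a regular solution. By Lemma \ref{lem:mono} the positive, $G$-invariant quantity $[w]$ is eventually nonincreasing along $u$, so it is constant along the limit. The same lemma then produces a Mabuchi soliton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KE}]
Suppose $u_t$ converges uniformly to a bounded function. Then $u_0\ge u_t-t$ is bounded. The limit minimizes $D$, so it is a KE potential by \cite[Theorem 4.8]{BBEGZ19}.

Now let $X$ be KE and $u_0$ bounded. Theorem \ref{thm:main}, with $\Sigma$ trivial and $\lambda=\nu-1$, gives everything except the decay of $\rho_{u_t}$. Apply Proposition \ref{prop:lin} with $v=u_\infty$. For large $t$ the bound on $\rho_{u_t}$ gives $q\ge x-1-\log x\ge C^{-1}\dot u^2$. The quantity $\int\dot u^2dm_u=[w_u]_u-1$ is nonincreasing by Lemma \ref{lem:mono}. Hence, by \eqref{rem} and \eqref{tail},
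\[
\|\dot u_t\|^2_{L^2(\mu)}\le C\int_{t-1}^t\int q\,d\mu_v\,ds\le Ce^{-2\lambda t}.
\]
Proposition \ref{prop:moser}, applied to $u$ and its translate by a small time $h>0$, gives $\|u_{t+h}-u_t\|\le Che^{-\lambda t}$. So $\|1-w_{u_t}\|\le Ce^{-\lambda t}$. Since $\rho_{u_t}$ is bounded, it satisfies the same estimate.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[AA81]{AA81} W.~Allard and F.~Almgren, On the radial behavior of minimal surfaces and the uniqueness of their tangent cones, \emph{Ann. of Math.} 113 (1981).

\bibitem[AGS08]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[BBEGZ19]{BBEGZ19} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, \emph{J. Reine Angew. Math.} 751 (2019).

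\bibitem[BWN14]{BWN14} R.~Berman and D.~Witt Nystr\"om, Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons, arXiv:1401.8264.

\bibitem[Ber15]{Ber15} B.~Berndtsson, A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, \emph{Invent. Math.} 200 (2015).

\bibitem[CC23]{CC23} X.~Chen and J.~Cheng, The $L^\infty$ estimates for parabolic complex Monge--Amp\`ere and Hessian equations, arXiv:2201.13339.

\bibitem[CDL26]{CDL26} J.~Chu, T.~Darvas and Y.~Liu, The inverse Monge--Amp\`ere flow on klt Fano varieties, arXiv:2610.36414.

\bibitem[CGZ13]{CGZ13} D.~Coman, V.~Guedj and A.~Zeriahi, Extension of plurisubharmonic functions with growth control, \emph{J. Reine Angew. Math.} 676 (2013).

\bibitem[CHT22]{CHT22} T.~Collins, T.~Hisamoto and R.~Takahashi, The inverse Monge--Amp\`ere flow and applications to K\"ahler--Einstein metrics, \emph{J. Differential Geom.} 120 (2022).

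\bibitem[Dar15]{Dar15} T.~Darvas, The Mabuchi geometry of finite energy classes, \emph{Adv. Math.} 285 (2015).

\bibitem[Dem82]{Dem82} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 15 (1982).

\bibitem[DS20]{DS20} R.~Dervan and G.~Sz\'ekelyhidi, The K\"ahler--Ricci flow and optimal degenerations, \emph{J. Differential Geom.} 116 (2020).

\bibitem[DNG18]{DNG18} E.~Di Nezza and V.~Guedj, Geometry and topology of the space of K\"ahler metrics on singular varieties, \emph{Compos. Math.} 154 (2018).

\bibitem[EGZ09]{EGZ09} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, Singular K\"ahler--Einstein metrics, \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem[GPSS23]{GPSS23} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm, Sobolev inequalities on K\"ahler spaces, arXiv:2311.00221.

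\bibitem[GPT23]{GPT23} B.~Guo, D.~H.~Phong and F.~Tong, On $L^\infty$ estimates for complex Monge--Amp\`ere equations, \emph{Ann. of Math.} 198 (2023).

\bibitem[HL23]{HL23} J.~Han and C.~Li, On the Yau--Tian--Donaldson conjecture for generalized K\"ahler--Ricci soliton equations, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem[His23]{His23} T.~Hisamoto, Geometric flow, multiplier ideal sheaves and optimal destabilizer for a Fano manifold, \emph{J. Geom. Anal.} 33 (2023).

\bibitem[Kle24]{Kle24} N.~Klemyatin, Convergence of the inverse Monge--Amp\`ere flow and Nadel multiplier ideal sheaves, arXiv:2411.17978.

\bibitem[Kle26]{Kle26} N.~Klemyatin, A priori estimates for parabolic Monge--Amp\`ere equations on Fano manifolds, arXiv:2612.05726.

\bibitem[Lam26]{Lam26} S.~T.~Lam, Complete asymptotics of the K\"ahler--Ricci flow on K-semistable Fano manifolds, arXiv:2612.13494.

\bibitem[Mab01]{Mab01} T.~Mabuchi, K\"ahler--Einstein metrics for manifolds with nonvanishing Futaki character, \emph{Tohoku Math. J.} 53 (2001).

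\bibitem[May98]{May98} U.~Mayer, Gradient flows on nonpositively curved metric spaces and harmonic maps, \emph{Comm. Anal. Geom.} 6 (1998).

\bibitem[ST17]{ST17} J.~Song and G.~Tian, The K\"ahler--Ricci flow through singularities, \emph{Invent. Math.} 207 (2017).

\bibitem[TZ07]{TZ07} G.~Tian and X.~Zhu, Convergence of K\"ahler--Ricci flow, \emph{J. Amer. Math. Soc.} 20 (2007).

\bibitem[Xia21]{Xia21} M.~Xia, On sharp lower bounds for Calabi type functionals and destabilizing properties of gradient flows, \emph{Anal. PDE} 14 (2021).

\bibitem[Yao26]{Yao26} Y.~Yao, Smooth convergence of the inverse Monge--Amp\`ere flow on Fano manifolds, arXiv:2612.03687.

\end{thebibliography}

\end{document}
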